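\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ve}{\varepsilon}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Semicomplete singularities of Halphen type]{On the classification of semicomplete singularities tangent to Halphen's vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study germs of holomorphic vector fields on $(\C^3,0)$ whose quadratic part is a hyperbolic Halphen vector field, the basic example of an equation with single-valued solutions and no first integral. The first aim is to show that single-valuedness is flexible here: every convergent perturbation that is automorphic for the associated triangle group is the germ of a complete vector field.

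The second aim is the converse. Beyond a fixed finite jet, we obtain the analytic classification of all semicomplete germs. In a convergent normal form, semicompleteness is a linear condition, which leaves free a proportion $1-1/m_1-1/m_2-1/m_3$ of the coefficients. Hence isolated singularities of complete vector fields in dimension~$3$ depend on arbitrary functions of two variables, even in the absence of first integrals and symmetries. Most of them occur on no compact manifold.
\end{abstract}

\maketitle

\section{Introduction}

This introduction contains the statements of the results and the definitions needed to read them. Earlier work, the methods and the plan of the paper are discussed in Section~\ref{review}.

A holomorphic vector field $X$ is {\it semicomplete} on an open set $U$ if every solution that can be continued in $U$ along a closed path of the time plane returns to its initial value, see \cite{Re}, \cite{GuR}. The property passes to open subsets, so it makes sense for germs. Every germ of a complete vector field is semicomplete.

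In dimension~$2$, Ghys and Rebelo \cite{GhR} classified the semicomplete germs with an isolated zero and vanishing linear part. Up to conjugation and multiplication by a unit, they are quadratic homogeneous and belong to a short list, and their foliations have rational first integrals. The corresponding problem in dimension~$3$ is among the motivations of the resolution theorem of Rebelo and Reis \cite{RR1}. We address it for the quadratic parts that are furthest from the two-dimensional ones.

Fix integers $m_1,m_2,m_3\geq 2$ and set
$$
\chi=1-\frac1{m_1}-\frac1{m_2}-\frac1{m_3},\qquad m=\max_i m_i .
$$
We assume that $\chi>0$ and put $\alpha_i=-2/(\chi m_i)$. In what follows $(i,j,l)$ is a cyclic permutation of $(1,2,3)$. {\it Halphen's vector field} is
$$
H=\sum_{i=1}^3\left[x_i^2-(1-\alpha_i)(x_i-x_j)(x_i-x_l)\right]\frac{\partial}{\partial x_i}\, .
$$
It is semicomplete and has an isolated zero at the origin. Put
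$$
L=\sum\partial/\partial x_i,\qquad R=\sum x_i\,\partial/\partial x_i,\qquad y_i=x_j-x_l,\qquad \Delta=y_1y_2y_3 .
$$
Let $\fX_k$ be the space of vector fields whose components are homogeneous polynomials of degree $k+1$. Let $\fN_k\subset\fX_k$ consist of those whose components depend only on the differences $y_1,y_2,y_3$. Finally, set
$$
\xi_i=(x_i-x_j)^{-1},\qquad \eta_i=y_i\,(x_i-x_j)^{m_i-1}.
$$
A homogeneous polynomial $Q$ in the differences is {\it automorphic} if, for each $i$, it is a polynomial in $\xi_i,\eta_i$. If $Q$ has degree $d$, this means that it is divisible by $\prod y_i^{\lceil d/m_i\rceil}$. A field $Z\in\fN_k$ is {\it automorphic} if, for each $i$, the derivatives $Z\xi_i$, $Z\eta_i$ and $Zx_j$ are polynomials in $\xi_i,\eta_i$. These fields form a linear subspace $\fA_k\subset\fN_k$, which contains $QL$ for every automorphic $Q$ of degree $k+1$. A series is automorphic if all its homogeneous terms are.

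\medskip
\noindent{\bf Theorem A}. {\sl Let $Z=\sum_{k\geq2}Z_k$ be a convergent series with $Z_k\in\fA_k$. Then $H+Z$ is semicomplete near the origin. In fact, it is the germ of a complete holomorphic vector field on a connected Hausdorff complex manifold of dimension~$3$.}
\medskip

For instance, the solutions of
\begin{equation}\label{ex444}
\dot x_i=x_i^2-3(x_i-x_j)(x_i-x_l)+\phi(\Delta),\qquad i=1,2,3,
\end{equation}
are single-valued near the origin for {\it every} holomorphic germ $\phi$ with $\phi(0)=0$. The next theorem says that, beyond a finite jet, Theorem~A produces all the semicomplete germs.

\medskip
\noindent{\bf Theorem B}. {\sl Let $X$ be a holomorphic vector field on $(\C^3,0)$ such that $X-H$ vanishes to order at least $m+2$. Then $X$ is analytically conjugate to $H+Z$, where $Z=\sum_{k>m}Z_k$ and $Z_k\in\fN_k$. The series $Z$ is unique up to the permutations of coordinates that preserve $(m_1,m_2,m_3)$. Moreover, the following are equivalent.
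\begin{itemize}
\item[(1)] $X$ is the germ of a complete vector field on a complex manifold.
\item[(2)] $X$ is semicomplete on a neighborhood of the origin.
\item[(3)] $X$ is semicomplete on the intersection of a neighborhood of the origin with an open cone containing the three punctured coordinate axes.
\item[(4)] $Z$ is automorphic.
\end{itemize}
Finally, $\dim\fN_k=3k+6$ and $\dim\fA_k=3\chi k+O(1)$.}
\medskip

Condition~(3) is a form of the Painlev\'e test, since the solutions of $H$ have their poles in the directions of the axes. So the test is sufficient in this class. The last assertion shows that complete vector fields account for a proportion $\chi$ of the moduli of {\it all} germs in the class, and $\chi$ can be arbitrarily close to~$1$.

These moduli are already visible on the underlying foliations, and they do not come from integrability.

\medskip
\noindent{\bf Corollary C}. {\sl For a convergent automorphic series $Q$ with $Q(0)=0$, let $X_Q=H+QL$.
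\begin{itemize}
\item[(1)] The foliations of $X_Q$ and $X_{Q'}$ are formally equivalent if and only if $Q'(x)=\mu^{-2}Q(\mu\,\sigma x)$ for some $\mu\in\C^*$ and some permutation $\sigma$ preserving $(m_1,m_2,m_3)$.
\item[(2)] $X_Q$ has no non-constant formal first integral. If $Q\neq0$, every formal vector field preserving its foliation is a multiple of $X_Q$.
\end{itemize}}
\medskip

Among the series $Q$ are the arbitrary holomorphic functions of two algebraically independent polynomials (Section~\ref{examples}). Thus no list depending on finitely many parameters can play the role of the Ghys--Rebelo list in dimension~$3$.

Let $\|\cdot\|$ be the sum of the moduli of the coefficients of a series.

\medskip
\noindent{\bf Corollary D}. {\sl In the Banach space of automorphic series $Z=\sum_{k>m}Z_k$ with $\|Z\|<\infty$, there is a residual set for which $H+Z$ is conjugate neither to a germ of a polynomial vector field, nor to a germ of a vector field on a compact complex manifold.}
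\medskip

Two limits of these results should be stated. Theorem~B does not classify the perturbations containing terms of degree at most $m+1$, although Theorem~A and Proposition~\ref{necessity} cover some of them. Also, nothing here settles Ghys's question of whether the second jet of a semicomplete vector field can vanish at an isolated zero, for which see \cite{RR2}.

\section{A short review of the literature}\label{review}

\subsection{Previous results}

Semicomplete vector fields were introduced by Rebelo \cite{Re}, and are Palais's univalent infinitesimal actions \cite{P} for the group $\C$. The theory on surfaces is developed in \cite{GhR} and \cite{GuR}. In dimension~$3$, the classification of isolated zeros with vanishing linear part has centered on homogeneous quadratic fields, which Guillot studied in \cite{G1}, \cite{G4}. As he observes in \cite{G4}, all the semicomplete examples known there without a first integral are of Halphen type.

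The field $H$ and its integration by triangle functions go back to Halphen \cite{H}. We use the normalization of Guillot \cite{G2}, who described its dynamics through the action of ${\rm SL}_2(\C)$ generated by $L$, $R$ and $H$. The closest earlier work is \cite{G3}, where deformations of Fuchsian groups yield polynomial fields with single-valued solutions. That construction has finitely many parameters and retains the Lie-theoretic structure of Halphen's equations. In our setting the homogeneity and the ${\rm SL}_2(\C)$-action are both destroyed.

Functional parameters are easy to produce when there is a holomorphic first integral. For example, one can multiply a semicomplete field by any function of it. The point of Theorems~A and~B is that such parameters exist, with the largest possible order of growth, when there is no first integral at all.

\subsection{The plan of the paper and of the proofs of Theorems~A and~B}

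Section~\ref{unif} identifies $H$ with a flow on the $2$-jets of curves in the hyperbolic disc, and explains the word ``automorphic''.

In Section~\ref{convex} the position in the disc is taken as independent variable. The time then becomes a quotient of two solutions of a linear system, whose coefficients depend on the leaf. We prove that it is injective by the non-oscillation argument behind Nehari's univalence criterion \cite{N}. This requires the leaf to contain the hyperbolic geodesic between any two of its points, which follows from a convexity property of the speed. For a fixed Schwarzian derivative, convexity of this kind is familiar in the theory of Nehari's class \cite{GP}, \cite{CO}. Here it is shown to survive the nonlinear coupling.

Section~\ref{proofB} proves Theorem~B by a residue computation, assuming the normal form. Section~\ref{examples} gives examples. The normal form and the corollaries are proved in Section~\ref{normal}. Its convergence is an instance of the ``big denominators'' phenomenon of Stolovitch \cite{S}, though we give a direct proof.

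\section{The uniformization of Halphen's vector field}\label{unif}

Put $\kappa=2/\chi$, so that $m_i\alpha_i=-\kappa$ and $\sum\alpha_i=2-\kappa$. A direct computation gives $[L,H]=2R$ and
\begin{equation}\label{cofactor}
Hy_i=s_iy_i,\qquad s_i=\kappa x_i+\sum_n\alpha_nx_n,\qquad \kappa x_i=s_i-\frac12\sum_n\alpha_ns_n .
\end{equation}
So the planes $\Pi_i=\{y_i=0\}$ are invariant. In the coordinates $x=x_j$ and $A=x_i-x_j$ of $\Pi_i$, the equations are
\begin{equation}\label{plane}
\dot x=x^2,\qquad \dot A=2xA+\alpha_iA^2 .
\end{equation}
Their solutions are rational: either $x=0$, or $x=-1/\tau$ with $\tau=t-t_0$, in which case $A=0$ or $1/A=\alpha_i\tau+c\tau^2$.

Let $\Gamma\subset G={\rm PSU}(1,1)$ be the triangle group of signature $(m_1,m_2,m_3)$, acting on the unit disc $\D$. It is cocompact. Let $\lambda:\D\to\C\mathbb{P}^1$ be the quotient map, with branch values $e_1,e_2,e_3\in\C$. The points of $\lambda^{-1}(e_i)$ are the {\it elliptic points of type $i$}. On $\cP=\D\times\C^*\times\C$, with coordinates $(z,v,w)$, consider
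$$
\widehat H=v\frac{\partial}{\partial z}+2vw\frac{\partial}{\partial v}+w^2\frac{\partial}{\partial w}\,.
$$
The group $G$ acts on $\cP$ by
$$
(z,v,w)\longmapsto\Big(\gamma(z),\ \gamma'(z)v,\ w+\frac{\gamma''(z)}{2\gamma'(z)}v\Big).
$$
It preserves $\widehat H$, $\partial_w$, $v\partial_v+w\partial_w$ and the function
$$
\nu=|v|/(1-|z|^2).
$$
Let $\cP^*$ be the complement in $\cP$ of the fibers over the elliptic points. The following lemma is classical \cite{H}, \cite{G2}. We prove it because we need its local form.

\begin{lemma}\label{lem-unif}
There is a covering $\Phi:\cP^*\to\C^3\setminus\{\Delta=0\}$ with group $\Gamma$, of the form $x_i=w+v\psi_i(z)$, which takes $\widehat H$, $\partial_w$, $v\partial_v+w\partial_w$ to $H$, $L$, $R$.

At an elliptic point of type $i$, the function $\psi_i$ has a simple pole, while $\psi_j$ and $\psi_l$ are holomorphic. Along the fiber over this point, $(\xi_i,\eta_i,x_j)$ is a system of local coordinates on $\cP$, and $\eta_i$ is $v^{m_i}$ times a non-vanishing function of $z$.
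\end{lemma}

\begin{proof}
Define the $\Gamma$-invariant functions
$$
y_i=\frac{e_j-e_l}{\kappa}\,\frac{\lambda'(z)\,v}{(\lambda-e_j)(\lambda-e_l)},\qquad s_i=\frac{\widehat Hy_i}{y_i},
$$
and define $x_i$ by the last formula of (\ref{cofactor}). Then $s_j-s_l=\kappa y_i$, so $x_j-x_l=y_i$. Also $x_i=w+v\psi_i(z)$, with $\psi_i$ holomorphic away from the elliptic points.

At an elliptic point of type $i$, the functions $y_i,y_j,y_l$ have orders $m_i-1$, $-1$, $-1$. Hence $\frac12\sum\alpha_ns_n/v$ has residue $-1$. It follows that $\psi_j$ and $\psi_l$ are holomorphic, and that $\psi_i$ has residue $m_i/\kappa=-1/\alpha_i$. This gives the assertions on $(\xi_i,\eta_i,x_j)$.

The function
$$
\widehat Hx_i-x_i^2+(1-\alpha_i)(x_i-x_j)(x_i-x_l)
$$
is of the form $q(z)v^2$, because $\widehat Hx_i-x_i^2=(\psi_i'-\psi_i^2)v^2$. The double poles of $q$ cancel. So $q\,dz^2$ descends to a quadratic differential on $\C\mathbb{P}^1$ with at most three simple poles, and therefore $q=0$. This proves that $\Phi_*\widehat H=H$.

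Finally, $y_j/y_l$ is a M\"obius function of $\lambda$. Once $z$ is chosen, the $y_i$ determine $v$, and $x_1$ determines $w$. So $\Phi$ is a covering with group $\Gamma$.
\end{proof}

In particular $L$, $R$, $H$ are independent off the three planes, and $\det(L,R,H)$ is a non-zero constant times $\Delta$. Together with (\ref{plane}), this shows that $H$ vanishes only at the origin.

A field $Z_k\in\fN_k$ commutes with $L$ and satisfies $[R,Z_k]=kZ_k$. Its lift by $\Phi$ is therefore
\begin{equation}\label{lift}
\widehat Z_k=a_k(z)v^k\frac{\partial}{\partial z}+b_k(z)v^{k+1}\frac{\partial}{\partial v}+c_k(z)v^{k+1}\frac{\partial}{\partial w}\,.
\end{equation}

\begin{lemma}\label{lem-aut}
Let $k\geq2$ and $Z_k\in\fN_k$.
\begin{itemize}
\item[(a)] The functions $a_k,b_k,c_k$ have poles of order at most $k+m$. They are holomorphic on $\D$ if and only if $Z_k$ is automorphic.
\item[(b)] If $Z_k$ is automorphic, it vanishes on the planes $\Pi_i$.
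\item[(c)] $\dim\fA_k=3\chi k+O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $i$, drop it from $\xi_i,\eta_i,y_i$, and let $A=1/\xi$. We have
$$
y^eA^{d-e}=\eta^e\xi^{em_i-d},\qquad Z_k\xi=-\xi^2Z_kA,\qquad Z_k\eta=\xi^{1-m_i}Z_ky+(m_i-1)\eta\xi\,Z_kA .
$$
So $Z_k\xi$, $Z_k\eta$ and $Z_kx_j$ are polynomials in $\xi^{\pm1}$ and $\eta$, with poles of order at most $k+m_i$ along $\xi=0$. Now (a) follows from Lemma~\ref{lem-unif}.

These three functions are homogeneous of positive degree, whereas $\xi$ has degree $-1$. If they are polynomials in $\xi,\eta$, they are divisible by $\eta$. This gives (b).

The same formulas show that the condition at $i$ holds if all components of $Z_k$ are divisible by $y^e$ with $em_i\geq k+m_i$. Conversely, it forces them to have poles of order at most $2$ in $\xi$, hence to be divisible by $y^e$ with $em_i\geq k-1$. This gives (c).
\end{proof}

Likewise, a form $Q$ of degree $d$ is automorphic exactly when $Q\circ\Phi=q(z)v^d$ with $q$ holomorphic, that is, when $q\,dz^d$ is a holomorphic automorphic form for $\Gamma$.

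The function $\nu$ descends to a function of the differences, homogeneous of degree~$1$. When $|y_i|\ll|y_j|$, it is comparable to $|\eta_i|^{1/m_i}$. So it extends continuously to $\C^3$, with the value $0$ on the planes. The tube $U_\ve=\{\nu<\ve\}\subset\C^3$ is thus a connected open set containing the three planes.

\begin{lemma}\label{lem-tube}
Let $Z$ be as in Theorem~A. There is $\ve_0>0$ such that $Z$ converges on $U_{\ve_0}$, and the series
$$
a=\sum a_kv^k,\qquad b=\sum b_kv^{k+1},\qquad c=\sum c_kv^{k+1}
$$
converge for $|v|<\ve_0(1-|z|^2)$.
\end{lemma}

\begin{proof}
Choose a closed disc $D\subset\D$ whose interior meets every orbit of $\Gamma$, and whose boundary contains no elliptic point. For $\ve_0$ small, $\Phi$ maps $\partial D\times\{|v|=\ve_0\}\times\{0\}$ into a ball on which the $Z_k$ are uniformly bounded. Thus $a_k,b_k,c_k=O(\ve_0^{-k})$ on $\partial D$, and also on $D$ by the maximum principle. Invariance under $\Gamma$ gives the convergence of $a,b,c$. Hence $\sum Z_k$ converges locally uniformly on $U_{\ve_0}\setminus\{\Delta=0\}$, and then on $U_{\ve_0}$ by the maximum principle again.
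\end{proof}

\section{On the convexity of the leaves and the proof of Theorem~A}\label{convex}

Let $X=H+Z$ be as in Theorem~A. Its lift is
$$
\widehat X=(v+a)\partial_z+(2vw+b)\partial_v+(w^2+c)\partial_w ,
$$
where $a=O(v^2)$ and $b,c=O(v^3)$ do not depend on $w$. Write $v=u^2$, $w=up$ and $Y=(u,p)^{T}$. Along a solution,
$$
\dot u=vp+\frac{b}{2v}\,u,\qquad \dot p=\frac cv\,u-\frac{b}{2v}\,p .
$$
With $z$ as independent variable, this becomes
\begin{equation}\label{system}
\frac{dY}{dz}=N(z,u^2)\,Y,\qquad N=\frac1{1+a/v}\begin{pmatrix}b/2v^2&1\\ c/v^2&-b/2v^2\end{pmatrix}.
\end{equation}
The function $a/v$ is $\Gamma$-invariant, hence $O(\nu)$. So for $\ve$ small, (\ref{system}) defines a regular foliation on
$$
W_\ve=\{(z,u,p)\in\D\times\C^2\;:\;|u|^2<\ve(1-|z|^2)\},
$$
{\it including along $u=0$}. Moreover $N(z,0)=N_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

Let $\cL$ be a leaf other than $Y\equiv0$. The zeros of $u$ on $\cL$ are isolated. The projection $\cL\to\D$ is a local biholomorphism, and we pull back the metric $|dz|/(1-|z|^2)$ to $\cL$. On $\cL$ consider the {\it linear} system
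\begin{equation}\label{linear}
d\widetilde Y/dz=N(z,u(z)^2)\,\widetilde Y .
\end{equation}
It has trace zero and $Y$ is a solution. Let $\widetilde Y=(\tilde u,\tilde p)^T$ be a second local solution with $\det(Y,\widetilde Y)=1$. Then $d(\tilde u/u)=dz/(v+a)$. So $t=\tilde u/u$ is a time function for $\widehat X$, and
\begin{equation}\label{fund}
(Y,\widetilde Y)=\begin{pmatrix}u&tu\\ p&tp+1/u\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem-frame}
For $\ve$ small, the following holds along every unit speed geodesic in a leaf of $W_\ve$.
\begin{itemize}
\item[(a)] There are lower triangular matrices $J(s)\in{\rm SL}_2(\C)$ and matrices $E(s)$ of operator norm at most $1/4$ such that, for every solution $\widetilde Y$ of (\ref{linear}), the vector $\widetilde F=J\widetilde Y$ satisfies
$$
\widetilde F'=(S+E)\widetilde F,\qquad S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right).
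$$
The first component $f$ of $F=JY$ satisfies $|f|^2=\nu$.
\item[(b)] The function $\nu$ is convex.
\end{itemize}
\end{lemma}

\begin{proof}
A matrix $\gamma\in{\rm SU}(1,1)$ with bottom row $(C,D)$ acts on $Y$, and on the matrix (\ref{fund}), by
$$
J_\gamma(z)=\begin{pmatrix}(Cz+D)^{-1}&0\\-C&Cz+D\end{pmatrix}.
$$
The field $\gamma_*\widehat X$ has the same form as $\widehat X$. Let $N^\gamma$ be its matrix (\ref{system}). Since (\ref{fund}) is a fundamental matrix, $J_\gamma$ transforms the system (\ref{linear}) into the analogous system for $N^\gamma$. Put
$$
\mathcal E(\gamma,v)=N^\gamma(0,v)-N_0 .
$$
As $\widehat X$ is $\Gamma$-invariant, $\mathcal E$ is a smooth function on the {\it compact} set $G/\Gamma\times\{|v|\leq\ve_1\}$ for some $\ve_1>0$. It vanishes for $v=0$.

Let $z(s)$ be the geodesic. Choose $\gamma_0$ with $\gamma_0(z(s))=\tanh s$, and put
$$
\tau_s=\begin{pmatrix}\cosh s&-\sinh s\\-\sinh s&\cosh s\end{pmatrix},\qquad\gamma_s=\tau_s\gamma_0,\qquad J(s)=J_{\gamma_s}(z(s)).
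$$
Since $\gamma_s(z(s))=0$, we have $|f|^2=\nu$. We claim that the equation in (a) holds with $E(s)=\mathcal E(\gamma_s,f(s)^2)$. After replacing $\widehat X$ by $(\gamma_s)_*\widehat X$, it suffices to check this for $s=0$ and $\gamma_0={\rm id}$. In that case
$$
J(s)=\begin{pmatrix}\cosh s&0\\ \sinh s&1/\cosh s\end{pmatrix},
$$
so $\widetilde F'(0)=\big(J'(0)+N(0,v)\big)\widetilde F(0)$, and $J'(0)+N_0=S$. This proves the claim. Since $E=O(\nu)$ uniformly, (a) follows.

Write $F=(f,g)$. The curve $\gamma_s$ is an orbit of a smooth flow on $G/\Gamma$. Hence, with uniform constants,
$$
E=O(|f|^2),\qquad E'=O(|f|^2+|ff'|)=O(|f||F|).
$$
It follows that $f'=g+O(|f|^2|F|)$ and $f''=f+O(|f||F|^2)$. Therefore
$$
\nu''=2|f'|^2+2\,{\rm Re}\,(\bar ff'')=2|F|^2\big(1+O(\nu)\big),
$$
which is non-negative for $\ve$ small.
\end{proof}

Note that no bound on $p$ was needed. We fix $\ve$ as in the lemma.

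\begin{prop}\label{univalent}
Every leaf $\cL$ of $W_\ve$ projects bijectively onto a convex domain of $\D$, and $t$ is injective on $\cL\setminus\{u=0\}$. If two points of this set are at distance $\ell\geq1$, their times differ by at least $c_0e^{\ell/4}$, where $c_0>0$ does not depend on $\cL$.
\end{prop}

\begin{proof}
Fix $q_0\in\cL$. The set of points joined to $q_0$ by a geodesic segment of $\cL$ is open. To see that it is closed, let $q_n\to q$ be a convergent sequence in it. By Lemma~\ref{lem-frame}(b), $\nu\leq\ve'<\ve$ on all the corresponding segments. Their projections lie in a compact subset of $\D$, so $N$ is bounded along them. By Gronwall's inequality, $Y$ is bounded too. The segments therefore stay in a compact subset of $W_\ve$, and they converge to a segment of $\cL$ from $q_0$ to $q$. So any two points of $\cL$ are joined by a geodesic, which proves the first assertion. In particular, $t$ is a single-valued meromorphic function on $\cL$.

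Let $q_0\neq q_1$ be points where $u\neq0$, joined by a geodesic of length $\ell$. Normalize $t(q_0)=0$. Then $\widetilde F=(\tilde f,\tilde g)$ starts at $(0,1/f(0))$, and $t(q_1)=\tilde f(\ell)/f(\ell)$. The function $h={\rm Re}\,(\tilde f\,\overline{\tilde g})$ satisfies
$$
h(0)=0,\qquad h'\geq\tfrac34|\widetilde F|^2\geq\tfrac32h .
$$
Thus $h(\ell)>0$, and so $t(q_1)\neq0$.

Furthermore $e^{-5s/4}\leq|\widetilde F(s)|/|\widetilde F(0)|\leq e^{5s/4}$. For $\ell\geq1$ this gives $h(\ell)\geq c\,e^{3\ell/2}|\widetilde F(0)|^2$ with an absolute constant $c>0$. Hence
$$
|\tilde f(\ell)|\geq h(\ell)/|\tilde g(\ell)|\geq c\,e^{\ell/4}/|f(0)| .
$$
Since $|f|^2<\ve$, we obtain $|t(q_1)|\geq c\,e^{\ell/4}/\ve$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $U=U_\ve$. On the three planes $X=H$, by Lemma~\ref{lem-aut}(b), and the solutions are rational. Any other solution, continued in $U$ along a closed time path, lifts to a path in a leaf of $W_\ve$. This lift is closed because $t$ is injective. So $X$ is semicomplete on $U$. Let $\varphi(t,x)$ be its maximal flow, defined on an open set $\Omega\subset\C\times U$.

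\smallskip
\noindent{\it Claim}. The graph of $\varphi$ is closed in $\C\times U\times U$.

\smallskip
Let $t_n\to t$, $x_n\to x$ and $x_n'=\varphi(t_n,x_n)\to x'$, with $x,x'\in U$.

Suppose first that $x$ lies in one of the planes. Then $\varphi(s,x)$ is defined for all but finitely many $s$. Choose such an $s$ close to $t$. Passing to the limit in $\varphi(s,x_n)=\varphi(s-t_n,x_n')$ gives $\varphi(s,x)=\varphi(s-t,x')$. Hence $x'=\varphi(t,x)$.

Suppose now that $\Delta(x)\neq0$. Choose lifts $q_n\to q$ in $W_\ve$ of $x_n\to x$. Let $q_n'$ be the point of the leaf of $q_n$ reached at time $t_n$. By Proposition~\ref{univalent}, the geodesics from $q_n$ to $q_n'$ have bounded length. On them $\nu\leq\max\{\nu(x_n),\nu(x_n')\}\leq\ve'<\ve$. As in the proof of that proposition, a subsequence converges to a geodesic from $q$ to a point $q'$ in the same leaf, and the solutions $\widetilde Y$ with $t(q_n)=0$ converge as well.

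At $q'$ we have $\tilde u=tu$ and $\det(Y,\widetilde Y)=1$, so $u(q')\neq0$. Also $q'$ does not lie over an elliptic point, since the sequence $x_n'$ is bounded. The zeros of $u$ and the elliptic points form a discrete subset of the leaf, and can be avoided by a path from $q$ to $q'$. Hence $x'=\varphi(t,x)$, and the claim is proved.

\smallskip
We conclude with Palais's construction \cite{P}. On $\C\times U$, declare $(s,x)\sim(s',x')$ if $(s-s',x)\in\Omega$ and $x'=\varphi(s-s',x)$. This is an open equivalence relation, and its graph is closed by the claim. So the quotient $M$ is Hausdorff. The maps $x\mapsto[s,x]$ are open embeddings of $U$ and form a holomorphic atlas. Translation in $s$ is an action of $\C$ on $M$, whose generator restricts to $X$ on $U$.
\end{proof}

\section{Proof of Theorem~B}\label{proofB}

The first ingredient is the following proposition, proved in Section~\ref{normal}.

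\begin{prop}\label{nf}
Let $X-H$ vanish to order at least $m+2$. Then a holomorphic diffeomorphism tangent to the identity conjugates $X$ to $H+Z$, with $Z=\sum_{k>m}Z_k$ and $Z_k\in\fN_k$. If two such normal forms are formally conjugate, the linear part of the conjugacy is a permutation preserving $(m_1,m_2,m_3)$, and it takes one to the other.
\end{prop}

The second is a converse to Theorem~A.

\begin{prop}\label{necessity}
Let $Z=\sum_{k\geq2}Z_k$ converge, with $Z_k\in\fN_k$. Assume that $Z_k$ is a polynomial multiple of $L$ for every $k\leq m$. If $H+Z$ satisfies condition~(3) of Theorem~B, then $Z$ is automorphic.
\end{prop}

\begin{proof}
Otherwise, let $k$ be the least index with $Z_k\notin\fA_k$. The functions $a_k,b_k,c_k$ of (\ref{lift}) have poles of order at most $2k-1$. For $k>m$ this is Lemma~\ref{lem-aut}(a). If $Z_k=QL$, then $a_k=b_k=0$ and $c_k$ has poles of order at most $k+1$. We show that there are in fact no poles. Conjugating $\Gamma$, it suffices to consider an elliptic point at $z=0$.

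Set
$$
X_\delta=H+\sum_n\delta^{n-1}Z_n,\qquad X'_\delta=H+\sum_{n<k}\delta^{n-1}Z_n .
$$
These are obtained from $X_1$ and $X_1'$ by a homothety and a rescaling of time. By the hypothesis and Theorem~A, both are semicomplete on $\mathcal C\cap\delta^{-1}B$, where $\mathcal C$ is an open cone around the axes and $B$ is a ball.

Given $u_0\neq0$ and $p\in\C$, take the solution of $\widehat H$ equal to $(0,u_0^2,u_0p)$ at $t=0$. Along it $p$ is constant and $u=u_0+pz$. For $r$ small, its restriction to $|t|=r$ is a loop in $\cP^*$ turning once around $z=0$. By Lemma~\ref{lem-unif}, the image of this loop lies in $\mathcal C$. For $\delta$ small, the solutions of $X_\delta$ and $X'_\delta$ with the same initial point exist along the circle and are closed. Their lifts are closed too, since $\Phi$ is locally injective.

The matrix
$$
K=T^{-1}\begin{pmatrix}u&tu\\ p&tp+1/u\end{pmatrix},\qquad T=\begin{pmatrix}1&z\\0&1\end{pmatrix},
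$$
is invertible and constant along the solutions of $\widehat H$. Let vector fields act on $K$ with $t$ fixed. Since the two perturbed loops are closed,
$$
\oint(\widehat X_\delta-\widehat H)K\,dt=0,\qquad\oint(\widehat X'_\delta-\widehat H)K\,dt=0,
$$
each integral being taken along the corresponding loop. The two loops differ by $O(\delta^{k-1})$, and $X'_\delta-H=O(\delta)$. Subtracting and letting $\delta\to0$, we obtain $\oint\widehat Z_kK\,dt=0$ along the unperturbed loop. Now
$$
\widehat Z_kK=v^k\,T^{-1}M\,T\,K,\qquad M=\begin{pmatrix}b_k/2&-a_k\\ c_k&-b_k/2\end{pmatrix},
$$
and $v\,dt=dz$. Therefore
$$
{\rm Res}_{z=0}\ (u_0+pz)^{2k-2}\,T^{-1}MT\,dz=0
$$
for all $u_0\neq0$ and all $p$. Hence the coefficients of $z^{-1},\ldots,z^{-(2k-1)}$ in $T^{-1}MT$ vanish. Since its pole has order at most $2k-1$, this matrix is holomorphic, and so is $M$. By Lemma~\ref{lem-aut}(a), $Z_k$ is automorphic, a contradiction.
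\end{proof}

\begin{proof}[Proof of Theorem~B]
The normal form is given by Proposition~\ref{nf}. The implications $(1)\Rightarrow(2)\Rightarrow(3)$ follow by restriction. Up to shrinking the cone, (3) is preserved by diffeomorphisms tangent to the identity. So $(3)\Rightarrow(4)$ is Proposition~\ref{necessity}, and $(4)\Rightarrow(1)$ is Theorem~A. The dimension of $\fA_k$ is given by Lemma~\ref{lem-aut}(c).
\end{proof}

\section{Examples and complements}\label{examples}

\noindent$\bullet$ {\bf Example}. For $m_1=m_2=m_3=4$ we have $\alpha_i=-2$, and $\Delta$ is automorphic. This gives the systems (\ref{ex444}). The quartics $\Delta y_1$ and $\Delta y_2$ are automorphic as well. So $\phi(\Delta)$ can be replaced by $\phi(\Delta y_1,\Delta y_2)$, where $\phi$ is any germ in two variables vanishing at the origin.

For a general triple, put $n=m_1m_2m_3$ and $P=\prod y_i^{n/m_i}$. Then $Py_1^{\chi n}$ and $Py_2^{\chi n}$ are algebraically independent automorphic polynomials of degree $n$, and can be used in the same way.

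\medskip
\noindent$\bullet$ {\bf Example}. Let $Q$ be any convergent series in the differences, of order at least~$3$. By Theorem~A and Proposition~\ref{necessity}, $H+QL$ is semicomplete if and only if, for every $d$, the term of degree $d$ of $Q$ is divisible by $\prod y_i^{\lceil d/m_i\rceil}$. No condition on the low order terms is needed here. Thus $H+\Delta L$ is semicomplete exactly when every $m_i$ is at least~$3$, and $H+y_1^dL$ is never semicomplete for $d\geq3$. In particular, semicompleteness is not determined by any finite jet of $H$.

\medskip
For $k\leq m$, a general element of $\fN_k$ can have poles of order larger than $2k-1$, which the residue in Proposition~\ref{necessity} does not detect. This is the main reason for the hypothesis on the jet in Theorem~B. We do not know whether such terms give further semicomplete germs.

\section{Normal forms and the proofs of Proposition~\ref{nf} and of Corollaries~C and~D}\label{normal}

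We begin with two lemmas on the symmetries of $H$. The first uses a standard argument on the depth of quasimodular forms, cf. \cite{Z}.

\begin{lemma}\label{lem-coh}
Let $n\geq1$ and $V\in\fX_n$. Let $P$ be zero or an automorphic polynomial of degree $n+2$. If $([H,V]-PL)\wedge H=0$, then $P=0$ and $V$ is a polynomial multiple of $H$.
\end{lemma}

\begin{proof}
Write $V=\theta_0L+\theta_1R+\theta_2H$, where the $\Delta\theta_i$ are polynomials. The hypothesis reads $H\theta_0=P$ and $H\theta_1=2\theta_0$, so that $H^2\theta_1=2P$.

Lift these functions to $\cP$. The function $P$ is holomorphic there, and $\widehat H$ is transverse to the elliptic fibers. So $\theta_1$ has no poles. If $\theta_1\neq0$, write
$$
\theta_1=q(z)v^{n-r}w^r+\text{lower powers of }w,\qquad q\neq0 .
$$
Then $q\,dz^{n-r}$ is holomorphic and $\Gamma$-invariant. Since $\Gamma$ is cocompact, this forces $r\leq n$. The coefficient of $w^{r+2}$ in $\widehat H^2\theta_1$ is $(2n-r)(2n-r+1)\,q\,v^{n-r}$, which is not zero. But $P$ does not depend on $w$.

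Hence $\theta_1=\theta_0=P=0$. Finally, $\theta_2$ is a polynomial because $H$ has an isolated zero.
\end{proof}

\begin{lemma}\label{lem-lin}
A linear automorphism $g$ with $g^*H\in\C^*H$ is the product of a homothety and a permutation preserving $(m_1,m_2,m_3)$.
\end{lemma}

\begin{proof}
After composing with a homothety, $g^*H=H$. The equation $DH(x)=2\,{\rm Id}$ has the unique solution $(1,1,1)$, since $DH(x)=0$ implies $H(x)=0$. So $g$ preserves $L$, and hence the zero set of $\det(L,R,H)$. It therefore permutes the planes $\Pi_i$, and with them the linear forms $s_i$ of (\ref{cofactor}).

By (\ref{plane}), $s_i$ takes the values $1-m_i$, $2$ and $1+m_i$ at the non-zero points of $\Pi_i$ where $H(x)=x$. So the permutation preserves the $m_i$. Since the $s_i$ form a basis, $g$ is the corresponding permutation of coordinates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nf}]
Use the coordinates $(x_1,y_2,y_3)$, in which $L=\partial_{x_1}$. Put
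$$
R_y=y_2\partial_{y_2}+y_3\partial_{y_3},\qquad H_0=x_1^2\partial_{x_1}+2x_1R_y .
$$
Since $[L,H]=2R=[L,H_0]$, the field $H-H_0$ belongs to $\fN_1$. Rescaling $y_2$ and $y_3$ preserves $H_0$ and the spaces $\fN_k$, and makes $\|H-H_0\|$ as small as we wish.

Let $\mu$ be a monomial of degree $n+1$, with degree $r$ in $x_1$. Then
$$
[H_0,\mu\partial_{y_i}]=(2n-r)x_1\mu\,\partial_{y_i},\qquad [H_0,\mu\partial_{x_1}]=(2n-r)x_1\mu\,\partial_{x_1}-2\mu R_y .
$$
For $n\geq2$ we have $2n-r\geq n/2$. Given $P\in\fX_{n+1}$, we solve $[H_0,V]+Z=P$ first for the $\partial_{x_1}$-component and then for the others. There is a unique solution with $V\in\fX_n$ and $Z\in\fN_{n+1}$, and it satisfies
\begin{equation}\label{estimate}
n\|V\|+\|Z\|\leq C\|P\|,
\end{equation}
with $C$ independent of $n$. Also $\|[H-H_0,V]\|\leq C'n\|H-H_0\|\,\|V\|$. So, after the rescaling, the same statement holds with $H$ in place of $H_0$. In particular,
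\begin{equation}\label{direct}
V\in\fX_n,\quad n\geq2,\quad[H,V]\in\fN_{n+1}\quad\Longrightarrow\quad V=0 .
\end{equation}

Consider the Banach spaces of series
$$
V=\sum_{n\geq m}V_n,\qquad Z=\sum_{k>m}Z_k\ \ (Z_k\in\fN_k),\qquad P=\sum_{k>m}P_k,
$$
with the respective norms $\sum n\|V_n\|$, $\sum\|Z_k\|$ and $\sum2^k\|P_k\|$. Since $\|\cdot\|$ is an algebra norm,
$$
\Theta(V,Z,P)=({\rm Id}+DV)(H+Z)-(H+P)\circ({\rm id}+V)
$$
is holomorphic near $0$, with values in the space of series $\sum_{k>m}\Theta_k$ of finite norm $\|\cdot\|$. It vanishes at $0$. Its derivative there with respect to $(V,Z)$ is $[H,V]+Z$, which is an isomorphism by (\ref{estimate}). By the implicit function theorem, $\Theta=0$ can be solved for every small $P$. Then ${\rm id}+V$ conjugates $H+Z$ to $H+P$. Any convergent $P$ becomes small when $P_k$ is replaced by $\delta^{k-1}P_k$, and undoing this homothety gives the normal form of $X$.

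Now let two normal forms be formally conjugate. By Lemma~\ref{lem-lin}, the linear part of the conjugacy is an admissible permutation, so we may assume that it is the identity. Write the conjugacy as $\exp V$, and let $V_n$ be the lowest term of $V$. If $n=1$, then $[H,V_1]=0$, so $V_1\in\C H$ by Lemma~\ref{lem-coh}. We remove this term by composing with the flow of one of the two fields. If $n\geq2$, comparing the terms in $\fX_{n+1}$ gives $[H,V_n]\in\fN_{n+1}$, so $V_n=0$ by (\ref{direct}). Hence the two normal forms are equal.
\end{proof}

\begin{proof}[Proof of Corollary~C]
Note that $Q$ is divisible by $\Delta$, so it has order at least~$3$. For $g=\mu\sigma$ we have $g^*X_Q=\mu X_{Q'}$ with $Q'=\mu^{-2}Q\circ g$. By Lemma~\ref{lem-lin}, item~(1) therefore reduces to showing that $Q=Q'$ when the equivalence is of the form $\exp V$, tangent to the identity.

Suppose that $Q'-Q$ has a lowest term $P\neq0$, of degree $d+2$. Let $V_n$ be the lowest term of $V$, and look at the lowest terms in
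$$
(\exp V)^*X_{Q'}\wedge X_Q=0 .
$$
If $n<d$, we get $[H,V_n]\wedge H=0$, so $V_n=\theta H$ by Lemma~\ref{lem-coh}. Composing with $\exp(-\theta X_Q)$, which preserves the foliation of $X_Q$, increases $n$. We may thus assume that $n\geq d$. Then $([H,V_d]-PL)\wedge H=0$, and Lemma~\ref{lem-coh} gives $P=0$, a contradiction.

We turn to (2). The lowest non-constant term of a formal first integral is a homogeneous first integral $I$ of $H$, of degree $d\geq1$. In the coordinates $(x_1,y_2,y_3)$, let $x_1^rq(y)$ be its leading term in $x_1$. The leading term of $HI$ is $(2d-r)x_1^{r+1}q(y)$, which is not zero. So there is no such integral.

Finally, let $Q\neq0$ and $[V,X_Q]\wedge X_Q=0$. If $V_{-1}=V(0)$ were non-zero, the non-zero linear field $[V_{-1},H]$ would be parallel to $H$. This is impossible, as $H$ is quadratic with an isolated zero. By Lemma~\ref{lem-lin} applied to $\exp(sV)$, the linear part of $V$ is $cR$. The proof of (1) gives $Q(x)=e^{-2cs}Q(e^{cs}x)$, so $c=0$. By Lemma~\ref{lem-coh}, the lowest term of $V$ is then $\theta H$. Subtracting $\theta X_Q$ and iterating shows that $V$ is a formal multiple of $X_Q$.
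\end{proof}

\begin{proof}[Proof of Corollary~D]
There are countably many closed smooth $6$-manifolds, and the space of complex structures on each is separable. By Kuranishi's theorem \cite{K}, every compact complex threefold is thus a fiber of one of countably many holomorphic families with finite-dimensional base. Stratify the bases so that the holomorphic vector fields on the fibers form vector bundles over the strata.

Consider the data of a fiber, a vector field on it, a point, and the $(m+1)$-jet of a chart at that point in which the field agrees with $H$ up to order $m+1$. These data are parametrized by countably many finite-dimensional analytic spaces. The same holds for polynomial vector fields on $\C^3$. By Proposition~\ref{nf}, each datum determines a normal form, whose coefficients depend holomorphically on it. Every normal form realized by one of these vector fields arises in this way.

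Cover the parameter spaces by countably many compact sets. Each of them has compact and nowhere dense image in $\bigoplus_{m<k\leq n}\fA_k$ once $n$ is large, because the dimension of this space tends to infinity. Here we keep only the parameters whose normal form is automorphic. The preimages of these images in the Banach space are closed and nowhere dense, and Baire's theorem concludes the proof.
\end{proof}

\end{document}
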